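\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SAT}{\textsc{3Sat}}
\newcommand{\FG}{\textsc{FreeGame}}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Multiple Merlins without the Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an $\AM(2)$ protocol for \SAT\ in which Arthur exchanges $O(\sqrt n)$
bits with two non-communicating Merlins. The protocol of Aaronson,
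Impagliazzo, and Moshkovitz, and its later refinements, all lose
polylogarithmic factors or more. More generally, we achieve any completeness
$c\ge 1/2$ and soundness $s<c$ with $O(\sqrt{nD})$ bits, where $D$ is the
relative entropy between coins of bias $c$ and $s$, provided
$n^{-1+\gamma}\le D\le n^{1-\gamma}$ for a fixed $\gamma>0$. For a constant
gap, the $O(\sqrt n)$ bound holds even for circuits whose XOR gates are not
counted. It follows that approximating a free game of size $N$ takes
$N^{\Omega(\log N)}$ time unless linear codes of length $n$ can be decoded in
$2^{o(n)}$ time. This bound is tight, and it does not rest on the recently
refuted Exponential Time Hypothesis.

Conversely, we distinguish value $c$ from value $s$ in $N^{O(1+(\log N)/D)}$
time, however many players there are. The same argument shows that a free game
with $Q$ possible answer tuples can be subsampled to
$O(\varepsilon^{-4}\log^2Q)$ questions per player, and we prove that the
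$\log^2Q$ is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A single Merlin who wants to convince Arthur that a formula of size $n$ is
satisfiable can send a satisfying assignment, and nobody knows how to do much
better. Aaronson, Impagliazzo, and Moshkovitz \cite{aim} discovered that two
Merlins can get by with about $\sqrt n$ bits, even when their challenges are
\emph{independent}. Protocols of this kind correspond to the following games.

\begin{definition}[Free Games]
A $k$-player free game $G$ has finite question sets $Y_1,\ldots,Y_k$, finite
answer sets $B_1,\ldots,B_k$, and a verification function
$V:Y\times B\to[0,1]$, where $Y=\prod_iY_i$ and $B=\prod_iB_i$. Its value is
\begin{equation}
\omega(G):=\max_{(b_i:Y_i\to B_i)_{i\in[k]}}\ \E_{y\in Y}
\left[V(y,b_1(y_1),\ldots,b_k(y_k))\right],
\end{equation}
and its size is $N:=|Y||B|$. Unless we say otherwise, $k=2$.
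\end{definition}

An $\AM(k)$ \emph{protocol} assigns a $k$-player free game to each instance of
a problem, so that the question and answer sets can be specified, and the
rational number $V(y,b)$ computed, in time polynomial in the instance. It has
\emph{completeness} $c$ and \emph{soundness} $s$ if yes-instances give
$\omega\ge c$ and no-instances give $\omega\le s$. Its \emph{communication} is
$\log N$. We write $\FG_\varepsilon$ for the problem of estimating
$\omega(G)$ to within $\pm\varepsilon$, given the table of $V$.

The main theorem of \cite{aim} is an $\AM(2)$ protocol for \SAT\ with
$\sqrt n\polylog n$ communication and a $1$ vs.\ $1-\Omega(1)$ gap. Here the
size $n$ of a formula counts both variables and clauses. The protocol applies a
PCP theorem and then \emph{birthday repetition}: each Merlin is asked about
some $\sqrt n$ random places in the proof, so that the two lists are likely to
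collide. Manurangsi and Raghavendra \cite{mr} reached soundness $\delta$ with
$\widetilde O(\sqrt{n\log1/\delta})$ bits. Golowich \cite{golowich} recently
treated a small two-sided gap $\varepsilon$. In our language, his reduction
uses roughly $\varepsilon n^{1/2+o(1)}$ bits.

\subsection{Where the Logarithms Come From}

Each of these protocols pays for a PCP with constant query complexity, and no
such PCP of linear length is known. Even the new PCP of length $O(n\log n)$,
due to Gay and Jeronimo \cite{gj}, would leave a factor of $\sqrt{\log n}$.
Birthday repetition pays a second time, to name the random places. The second
open problem of \cite{aim} asks whether at least this second loss can be
avoided. We ask for more:

\begin{quotation}
\noindent\textit{Can both losses be avoided, for small gaps and for small
soundness errors as well as for constant ones?}
\end{quotation}

The answer is yes. Moreover, all three regimes are governed by one quantity,
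\begin{equation}
D(c\|s):=c\ln\frac cs+(1-c)\ln\frac{1-c}{1-s}.
\end{equation}

The setting for this question has just changed. The Exponential Time
Hypothesis (ETH), on which the lower bounds of \cite{aim,mr,golowich} were
based, was refuted in preprints of October 2026 \cite{openai,anthropic}. These
solve \SAT\ instances of size $n$ in $2^{O(n/\sqrt{\log n})}$ time (see
\cite{sh}). Our protocols and algorithms are unconditional, and we neither use
the ETH nor use its refutation.

\section{Our Results}

We give algorithms for free games, and protocols whose parameters match them.
The main result is Theorem \ref{main}.

\subsection{Upper Bounds}

\begin{theorem}\label{alg}
Given a $k$-player free game $G$ of size $N$ and $0<s<c\le1$, one can
distinguish $\omega(G)\ge c$ from $\omega(G)\le s$ in deterministic time
$N^{O(1+(\log|B|)/D(c\|s))}$, and one can estimate $\omega(G)$ to within
$\pm\varepsilon$ in time $N^{O(\varepsilon^{-2}\log N)}$. The implied constants
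do not depend on $k$.
\end{theorem}

For $k=2$, the second bound is in \cite{aim,bh}. For general $k$ it answers the
third open problem of \cite{aim}, whose algorithm has an extra $k^2$ in the
exponent. The closest earlier result is the algorithm for dense $k$-CSPs in
\cite{mr}, whose method we follow.

Next, let $G_\kappa$ be the random game obtained by drawing $\kappa$ questions
for each player, independently with replacement, and playing $G$ on those
questions only.

\begin{theorem}\label{sub}
Let $|B|\ge2$ and $0<\varepsilon\le1$. For some
$\kappa_0=O(\varepsilon^{-4}\log^2|B|)$ and all $\kappa\ge\kappa_0$,
\[
\omega(G)\le\E[\omega(G_\kappa)]\le\omega(G)+\varepsilon .
\]
For $\varepsilon=0.04$, there are two-player games that require
$\kappa=\Omega(\log^2|B|)$.
\end{theorem}

The best previous bound for general $k$, due to Bernasconi et al.\ \cite{bcc},
was $O(k^{12}\varepsilon^{-6}\log^2(k|B|/\varepsilon))$. They proved it to fill
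a gap, concerning the dependence on $k$, in the proof that $\AM(k)=\AM$. Our
lower bound shows that a second correction is needed. The subsampling theorems
in \cite[Sections 7.2 and 7.4]{aim}, which are derived from \cite{bhhs}, claim a
sample size \emph{linear} in $\log|B|$, and this is impossible even for $k=2$.
The collapse $\AM(k)=\AM$ is unaffected.

\subsection{Hardness Results}

\begin{theorem}[Main Theorem]\label{main}
Fix $\gamma>0$, and let $n$ be sufficiently large. Let $1/2\le c\le1$ and
$0<s<c$ be rationals with $\poly(n)$ bits, and suppose that $D:=D(c\|s)$
satisfies $n^{-1+\gamma}\le D\le n^{1-\gamma}$. Then \SAT\ instances of size
$n$ have an $\AM(2)$ protocol with completeness $c$, soundness $s$, and
communication $O_\gamma(\sqrt{nD})$.
\end{theorem}

Within that range of $D$, the main special cases are these.

\begin{center}
\begin{tabular}{lll}
Gap & Previous communication & Theorem \ref{main}\\ \hline
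$1$ vs.\ $1/3$ & $\sqrt n\polylog n$ \cite{mr} & $O(\sqrt n)$\\
$1$ vs.\ $1-\varepsilon$ & $\sqrt{\varepsilon n}\polylog n$ \cite{aim} & $O(\sqrt{\varepsilon n})$\\
$1$ vs.\ $\delta\le1/2$ & $\sqrt{n\log1/\delta}\polylog n$ \cite{mr} & $O(\sqrt{n\log1/\delta})$\\
$1/2+\varepsilon$ vs.\ $1/2$ & $\varepsilon n^{1/2+o(1)}$ \cite{golowich} & $O(\varepsilon\sqrt n)$
\end{tabular}
\end{center}

Theorem \ref{alg} solves the resulting games in $2^{O(n)}$ time. So the round
trip from \SAT\ to free games and back loses only a constant factor in the
exponent. With the ETH gone, we do \emph{not} claim that Theorem \ref{main} is
optimal. What we can say is that improving it by more than a factor of order
$\log^{1/4}n$, with any number of Merlins, would beat the new \SAT\ algorithms.

For a constant gap we can handle a much larger class of instances. Define the
\emph{multiplicative size} of a circuit over AND, XOR, and NOT to be the number
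of inputs plus the number of (fan-in two) AND gates.

\begin{theorem}\label{xor}
Satisfiability of circuits of multiplicative size $n$ has an $\AM(2)$ protocol
with completeness $1$, soundness $39/40$, and communication $O(\sqrt n)$.
\end{theorem}

A generic linear map on $n$ bits needs $\Omega(n^2/\log n)$ gates, so for such
circuits a reduction to \SAT\ followed by birthday repetition saves essentially
nothing. A basic example is \emph{syndrome decoding}: given a binary matrix $A$
with $n$ columns, a vector $\sigma$, and an integer $w$, is there an $e$ of
Hamming weight at most $w$ with $Ae=\sigma$? Code-based cryptography relies on
this problem, and we know of no $2^{o(n)}$ algorithm for it.

\begin{corollary}\label{decode}
Unless syndrome decoding is solvable in $2^{o(n)}$ time, $\FG_{1/100}$ has no
$N^{o(\log N)}$ algorithm, and the communication in Theorem \ref{xor} is
optimal among constant-gap protocols with any number of Merlins.
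\end{corollary}

Finally, at the price of a polylogarithmic factor, our construction extends to
nearly all $D$. This gives nearly tight hardness for errors as small as
$\varepsilon=N^{-\Omega(1)}$ (Corollary \ref{shcor}), whereas \cite{golowich}
requires $\varepsilon\ge2^{-O(\sqrt{\log N})}$.

\section{Detailed Overview of Results}

\subsection{The Protocols}

Theorem \ref{xor} uses no PCP theorem at all. Its starting point is the Ligero
proof system \cite{ligero}, a relative of the Aaronson--Wigderson protocol for
inner product \cite{aw}. There, the prover arranges a witness as a square
matrix and encodes each row. The verifier asks for random combinations of the
rows, and checks them on a random column. Our observation is that the choice of
column is independent of the choice of combination, so the two questions can go
to different Merlins. Algebraic geometry codes then keep the field size
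constant. They have been used to remove logarithms before, for example in
\cite{bkkms,rubinstein,dpp}.

Theorem \ref{main} does need a PCP, but not one with constantly many queries.
Each Merlin sends polynomially many bits anyway, so $n^{\gamma}$ queries are
harmless, and Ben-Sasson et al.\ \cite{bkkms} showed that with that many queries
linear length is possible. Their verifier is nonuniform, and we also need the
PCP to be robust, so we prove a suitable version. We keep their architecture of
routing on a grid, tensor codes, and a vanishing test. We avoid their need for
transitive codes by encoding the \emph{coefficients} of the constraints.

To get a free game, we replace random sets of locations by \emph{fixed} sets,
chosen so that a question to Merlin$_1$ and a question to Merlin$_2$ share at
most one location. Naming a set now costs $O(\log n)$ bits. This already
handles the gap $1$ vs.\ $1-\varepsilon$.

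For the gap $1/2+\varepsilon$ vs.\ $1/2$, Merlin$_2$ is made responsible for
about $1/\varepsilon^2$ times as many locations, and reports only a rough,
randomly signed sum of each $1/\varepsilon^2$ of them. Such a sum has
correlation about $\varepsilon$ with each of its terms, and a quadratic scoring
rule makes it unprofitable to lie about it. The idea of using sets of unequal
sizes and compressing the larger one is due to Golowich \cite{golowich}. For
small soundness, we send many questions to each Merlin and compare the result
with parallel repetition, as in \cite{mr}.

\subsection{Algorithms and Subsampling}

Theorems \ref{alg} and \ref{sub} come from a single lemma. Suppose the Merlins
answer many questions at once, possibly in a correlated way. After we condition
on a few of the answers, the others become nearly independent, and so define a
legal strategy. This conditioning method is well established
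\cite{brs,bh,yz,mr}. We arrange it so that the loss is measured in relative
entropy and involves only $|B|$, and so that the answers may leak a little
information about other questions. The last feature is what gives subsampling.

\section{Preliminaries}

We write $\dist$ for relative Hamming distance. For $0<s<c\le1$ we have
$D(c\|s)=\int_s^c\frac{c-x}{x(1-x)}\,dx$. Thus $D(c\|s)$ increases with $c$,
decreases with $s$, and is at least $2(c-s)^2$. Also,
\begin{equation}\label{dbounds}
\frac{(c-s)^2}{2(1-s)}\le D(c\|s)\le\frac{(c-s)^2}{s(1-s)},
\end{equation}
where the first inequality follows from the integral and the second from
$\ln x\le x-1$.

Throughout, $\F:=\F_{1024}$. We need three known results.

\begin{theorem}[Multiplication Codes \cite{gs,shum}]\label{codes}
Given $m$, one can construct in $\poly(m)$ time an integer $L=O(m)$, a set
$\Lambda\subseteq[L]$ of size $m$, and linear codes
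$C\subseteq C'\subseteq\F^L$ such that:
\begin{enumerate}
\item[(i)] $C$ contains the all-ones word, and there is a linear map
$\mathcal E:\F^\Lambda\to C$ with $\mathcal E(u)|_\Lambda=u$;
\item[(ii)] the pointwise product of any four words of $C$ lies in $C'$;
\item[(iii)] $C'$ has relative distance at least $1/2$.
\end{enumerate}
\end{theorem}

Indeed, let $R\ge m$ be the least positive power of $32$ that is large enough.
The Garcia--Stichtenoth tower over $\F$ contains a curve of genus at most $R$
with a rational point $P_\infty$ and $L=31R$ other rational points. Let $C$ and
$C'$ be the evaluations of the Riemann--Roch spaces of $2RP_\infty$ and
$8RP_\infty$. Then $\dim C>R$ and $C'$ has distance at least $23R$. Generator
matrices are computed in \cite{shum}, and $\Lambda$ can be any $m$ linearly
independent coordinates of $C$.

All lines and planes in $[L]^h$ will be axis-parallel. The tensor code
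$C'^{\otimes h}$ consists of the functions $[L]^h\to\F$ whose restriction to
every line lies in $C'$. Its relative distance is at least $2^{-h}$.

\begin{theorem}[Testing Tensor Codes \cite{bss,viderman}]\label{tensor}
For each $h\ge3$ there is an $\alpha>0$ such that, for every linear code
$C'\subseteq\F^L$ of relative distance at least $1/2$, every $f:[L]^h\to\F$, and
a uniformly random plane $P$,
\[
\E_P\left[\dist(f|_P,C'^{\otimes2})\right]\ge\alpha\dist(f,C'^{\otimes h}).
\]
\end{theorem}

(Viderman's theorem concerns hyperplanes. Apply it $h-2$ times.)

A two-prover game, not necessarily free, is a \emph{projection game} if for each
question pair, each answer of Merlin$_1$ is compatible with at most one answer of
Merlin$_2$.

\begin{theorem}[Parallel Repetition \cite{rao,ds}]\label{pr}
For each $\theta>0$ there is a $\xi>0$ such that, if a projection game has value
at most $1-\theta$, then its $r$-fold parallel repetition has value at most
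$e^{-\xi r}$. The constant $\xi$ does not depend on the alphabet sizes.
\end{theorem}

\section{Analysis of the Protocols}

We start with the short proof of Theorem \ref{xor}. Section \ref{pcpsec} builds
the PCP, and Section \ref{layoutsec} chooses the questions. Sections
\ref{highsec} and \ref{lowsec} treat small gaps and small soundness, and Section
\ref{ccsec} puts the pieces together.

\subsection{The Basic Result}

\begin{proof}[Proof of Theorem \ref{xor}]
Introduce unknowns $u_i,v_i,w_i\in\F$ for $i\in[n]$. If $i$ is an AND gate, they
stand for its two inputs and its output, and we require $u_i$ and $v_i$ to equal
the appropriate $\F_2$-affine functions of earlier $w_j$'s. If $i$ is an input,
we require $u_i=w_i$ and $v_i=w_i$. We also require $w_i=u_iv_i$ for all $i$, and
that the output (an affine function of the $w_j$'s) be $1$. Inputs then satisfy
$w_i=w_i^2$, so every solution is Boolean. Hence these $3n+1$ equations are
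solvable exactly when the circuit is satisfiable.

Let $m:=\lceil\sqrt n\rceil$, and apply Theorem \ref{codes}. Place the unknowns in
a matrix $W$ with $3m$ rows and with columns $W_j$, $j\in\Lambda$, keeping
$u_i,v_i,w_i$ in the same column. Each equation has the form
$\sum_{j\in\Lambda}P_j(W_j)=0$ with $\deg P_j\le2$. Label the equations by
distinct pairs $(a,b)\in[2m]^2$. Given $\rho=(\rho',\rho'')\in\F^{2m}\times\F^{2m}$,
add them up with coefficients $\rho'_a\rho''_b$, to get an equation
$\sum_jP^\rho_j(W_j)=0$. If $W$ is not a solution, then this equation fails with
probability at least $1-2/1024$ over $\rho$. Finally, apply $\mathcal E$ to each
coefficient of $P^\rho_j$, viewed as a function of $j$. This defines polynomials
$P^\rho_y$ for all $y\in[L]$.

Arthur sends a random $\rho$ and a random $r\in\F^{3m}$ to Merlin$_1$, who returns
$f,F\in\F^L$. He sends a random $y\in[L]$ to Merlin$_2$, who returns
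$U_y\in\F^{3m}$. Arthur accepts if
\begin{equation}
f\in C,\qquad F\in C',\qquad\sum_{j\in\Lambda}F(j)=0,\qquad
f(y)=r\cdot U_y,\qquad F(y)=P^\rho_y(U_y).
\end{equation}
The communication is $O(m)$. For completeness, let the matrix $U$ with columns
$U_y$ be the row-by-row encoding of a solution. Then $f:=rU$ lies in $C$, and
$F(y):=P^\rho_y(U_y)$ lies in $C'$ by (i) and (ii).

For soundness, suppose there is no solution, but that some strategy is rejected
with probability at most $\epsilon:=1/40$. Merlin$_2$'s answers form a matrix
$U$, and $\E_r[\dist(rU,C)]\le\epsilon$. We first decode $U$, by a standard
argument (compare \cite{rvw,ligero}). At least $2/3$ of the vectors $r$ have
$\dist(rU,C)\le3\epsilon$. Every $r$ is a sum of two of these, so
$\dist(rU,C)\le6\epsilon$ for all $r$. Let $e_r$ be the difference between $rU$
and its nearest codeword. Then $e_r+e_{r'}-e_{r+r'}$ is a codeword of relative
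weight at most $18\epsilon<1/2$, so it is zero. Since $r\mapsto e_r$ is additive,
a coordinate that is nonzero in some $e_r$ is nonzero in at least half of them.
So the union of the supports has density at most $12\epsilon=0.3$. Taking $r$ to
be the unit vectors, we obtain a matrix $U^*$ with rows in $C$ that agrees with
$U$ in at least a $0.7$ fraction of the columns.

The restriction of $U^*$ to $\Lambda$ is not a solution. So with probability at
least $1-2/1024$, the word $F^*(y):=P^\rho_y(U^*_y)$ of $C'$ has a nonzero sum over
$\Lambda$. In that case, any $F$ that passes the second and third checks differs
from $F^*$ in at least half the coordinates. Arthur therefore rejects with
probability at least $(1-2/1024)(0.5-0.3)>\epsilon$, a contradiction.
\end{proof}

\subsection{A PCP of Linear Size}\label{pcpsec}

It is convenient to phrase the PCP in terms of agreement between local views.

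\begin{definition}[Block Systems]
An $(M,d,\ell)$ block system consists of $M$ variables with values $\pm1$,
together with $d\ge2$ partitions of the variables into blocks of size at most
$\ell$. Each block has a set of \emph{legal} assignments, recognizable in
polynomial time. A \emph{labeling} gives every block either a legal assignment
or the symbol $\bot$. A variable is \emph{disputed} if one of its $d$ blocks is
labeled $\bot$, or if two of them give it different values. The system is
\emph{consistent} if some labeling has no disputed variables, and
\emph{$\eta$-far} if every labeling has at least $\eta M$ of them.
\end{definition}

\begin{theorem}\label{pcp}
For each $h\ge3$ there are constants $d,\eta>0$ and a polynomial-time map from
\SAT\ instances $\varphi$ of size $n$ to $(M,d,\ell)$ block systems with
$M=\Theta(n)$ and $\ell=O(n^{2/h})$. The system is consistent if $\varphi$ is
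satisfiable, and $\eta$-far otherwise.
\end{theorem}

In this subsection, constants may depend on $h$. Apply Theorem \ref{codes} with
$m:=\lceil(3n)^{1/h}\rceil$. The first step is to make every constraint live on a
line.

\begin{lemma}\label{lines}
In polynomial time, we can turn $\varphi$ into a system of equations in $O(1)$
unknown functions $w_j:\Lambda^h\to\F$ that is solvable if and only if $\varphi$
is satisfiable. The equations come in $O(1)$ families. Family $f$ has a direction
$e_f\in[h]$, and one equation $Q_{f,p}=0$ for each $p\in\Lambda^h$. Here $Q_{f,p}$
is a polynomial of degree at most $3$ in the values of the $w_j$'s on the line
through $p$ in direction $e_f$.
\end{lemma}

\begin{proof}
Recall first that any permutation $\pi$ of $\Lambda^h$ is a product of $2h-1$
permutations that move points only along lines, in directions
$1,2,\ldots,h,\ldots,2,1$ respectively. To see this, form a bipartite multigraph
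whose two sides are the lines in direction $1$, with an edge from the line of $p$
to the line of $\pi(p)$ for each $p$. It is $m$-regular, so K\"onig's theorem gives
a proper edge coloring by $\Lambda$. Move each point along its line until its first
coordinate is its color. Route inside each layer $\{a\}\times\Lambda^{h-1}$ by
induction, and finish with another move in direction $1$.

So, given an unknown $w$, we can define $w\circ\pi$ using $2h-1$ new unknowns and
$2h-1$ families of equations, each of the form $w''(p)=w'(\sigma(p))$ with
$\sigma$ a move along lines.

Now repeat literals so that each clause has exactly three, and assign the literal
occurrences to distinct points of $\Lambda^h$. The value $w(p)$ stands for the
variable occurring at $p$. Let $\pi_1$ cycle through the occurrences of each
variable, and let $\pi_2$ cycle through the occurrences in each clause. Define
$w\circ\pi_1$, $w\circ\pi_2$, and $w\circ\pi_2^2$ as above. Require
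$w(p)=w(\pi_1p)$ for all $p$. At each occurrence $p$, require also that a product
of three factors vanish, one for each $p'\in\{p,\pi_2p,\pi_2^2p\}$. The factor is
$1-w(p')$ for a positive literal and $w(p')$ for a negated one. A satisfying
assignment gives a solution. Conversely, a solution gives a satisfying assignment,
in which a variable is true when its value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pcp}]
Write $Q_{f,p}$ as a polynomial in formal variables $\xi_{j,a}$, for
$a\in\Lambda$, where $\xi_{j,a}$ stands for $w_j$ at the point obtained from $p$ by
setting coordinate $e_f$ to $a$. Each coefficient is a function of
$p\in\Lambda^h$. Extend it by $\mathcal E^{\otimes h}$, to get polynomials
$Q_{f,x}$ for all $x\in[L]^h$. Given functions $w_j:[L]^h\to\F$, let $Z_f[w](x)$ be
the value of $Q_{f,x}$ when $\xi_{j,a}$ is $w_j$ at $x$ with coordinate $e_f$ set
to $a$. This value depends only on the line through $x$ in direction $e_f$.

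If every $w_j$ lies in $C^{\otimes h}$, then
\begin{equation}\label{zin}
Z_f[w]\in C'^{\otimes h}.
\end{equation}
Indeed, the value of $\xi_{j,a}$, as a function of $x$, is constant in direction
$e_f$ and lies in $C^{\otimes h}$. So each monomial is a product of at most four
words of $C^{\otimes h}$, counting its coefficient. Furthermore, the restrictions
$w_j|_{\Lambda^h}$ solve the system of Lemma \ref{lines} exactly when every
$Z_f[w]$ vanishes on $\Lambda^h$.

\emph{The block system.} A \emph{table} is a function $[L]^h\to\F^R$, where
$R=O(1)$, whose components are called $w_j$ and $Z_{f,e}$, for each family $f$ and
each $e\in[h]$. Consider the following conditions on lines.
\begin{enumerate}
\item[(L1)] On any line, each $w_j$ is a word of $C$.
\item[(L2)] On a line in direction $e$, each $Z_{f,e}$ vanishes at the positions
in $\Lambda$.
\item[(L3)] On a line in direction $e_f$, we have $\sum_eZ_{f,e}=Z_f[w]$ at every
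point.
\end{enumerate}
The variables are the $M=10RL^h$ bits of a table. The blocks are the planes, which
form $d=\binom h2$ partitions. An assignment to a plane is legal if all its
components lie in $C'^{\otimes2}$ and all lines in the plane satisfy (L1)--(L3).

\emph{Completeness.} Extend a solution by $\mathcal E^{\otimes h}$. Let $T:C'\to C'$
be the map $u\mapsto\mathcal E(u|_\Lambda)$, and set
\begin{equation}
Z_{f,e}:=\left(T^{\otimes(e-1)}\otimes(I-T)\otimes I^{\otimes(h-e)}\right)Z_f[w].
\end{equation}
These functions lie in $C'^{\otimes h}$, and they satisfy (L2) because words in the
image of $I-T$ vanish on $\Lambda$. Their sum telescopes to
$Z_f[w]-T^{\otimes h}Z_f[w]$. The last term is zero, since $Z_f[w]$ vanishes on
$\Lambda^h$. So every plane is legal.

\emph{Soundness.} Suppose $\varphi$ is unsatisfiable. We claim that any table with
all components in $C'^{\otimes h}$ violates a condition on at least a $2^{-h}$
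fraction of the lines in some direction.

If (L1) or (L2) fails on a line, then some linear functional that ought to vanish
on all lines in that direction, for some component, does not. Applying the
functional to those lines gives a nonzero word of $C'^{\otimes(h-1)}$, and the claim
follows. If (L1) and (L2) hold everywhere, then some $Z_f[w]$ is nonzero at a point
of $\Lambda^h$, where $\sum_eZ_{f,e}$ vanishes. By (\ref{zin}), their difference is
a nonzero word of $C'^{\otimes h}$. So (L3) fails on at least a $2^{-h}$ fraction of
the lines in direction $e_f$. This proves the claim.

Now fix a labeling. Call a point disputed if one of its bits is. Let $\rho$ be the
fraction of disputed points, and $\rho_P$ the fraction within the plane $P$, so that
$\E_P[\rho_P]=\rho$. Let $\Pi$ be the table that takes the agreed value at
undisputed points and $0$ elsewhere. Each component of $\Pi|_P$ is within $\rho_P$
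of $C'^{\otimes2}$. By Theorem \ref{tensor}, $\Pi$ is therefore within
$R\rho/\alpha$ of a table $\Pi^*$ with all components in $C'^{\otimes h}$.

A $2/h$ fraction of planes contain any given direction. So by the claim, $\Pi^*|_P$
is illegal for at least a $(2/h)2^{-h}$ fraction of planes. For such a plane, either
the label is $\bot$, or it differs from $\Pi^*|_P$ on at least $1/4$ of the points.
Either way $\rho_P+\dist(\Pi|_P,\Pi^*|_P)\ge1/4$. Averaging over $P$ gives
\begin{equation}
\rho+\frac{R\rho}{\alpha}\ge\frac{2^{-h}}{2h}.
\end{equation}
Hence $\rho=\Omega(1)$, and at least a $\rho/(10R)$ fraction of the variables are
disputed.
\end{proof}

\subsection{Choosing the Questions}\label{layoutsec}

From here on, fix constants $d\ge2$ and $0<\eta\le1$, and a rational
$0<\theta\le\eta/(4d)$. Implied constants may depend on them. We are given an
$(M,d,\ell)$ block system that is either consistent or $\eta$-far. Completeness and
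soundness will refer to those two cases.

\begin{lemma}\label{layout}
Let $0<p\le\theta$, let $g\ge1$ be an integer, and suppose
$\beta:=\sqrt{Mp/g}\ge4\ell$. In polynomial time we can construct at most $dM$
\emph{groups} and at most $M$ \emph{classes} of variables, such that:
\begin{enumerate}
\item[(i)] The groups form $d$ partitions, which coarsen the $d$ partitions into
blocks. Each group has at most $2\beta$ variables.
\item[(ii)] The classes are disjoint, have exactly $\lceil\beta\rceil g$ variables
each, and cover all but at most $\eta M/2$ variables.
\item[(iii)] A group and a class share at most one variable. If they share one, we
call the pair \emph{active}.
\item[(iv)] For some $p'\in[p/2,p]$, each class is active with exactly a $p'$
fraction of the groups, and each group is active with at most a $4p'$ fraction of
the classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:=\lceil\beta\rceil$, $K:=\lceil bg/p\rceil$, and $p':=bg/K$. Then
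$p/2\le p'\le p$ and $M/\beta\le K\le4M/\beta\le M/\ell$. Split each partition into
$K$ groups, by always adding the next block to a smallest group. Each group has at
most $M/K+\ell\le a$ variables, where $a:=2M/K\le2\beta$.

As long as at least $\eta M/2$ variables are uncovered, form a new class by picking
$bg$ of them greedily, no two in a common group. Each pick rules out at most $da$
variables, and $da\cdot bg=2dMp'\le\eta M/2$, so we never get stuck. This gives (ii)
and (iii). Each class is active with $dbg$ of the $dK$ groups. Each group is active
with at most $a$ classes, out of at least $M/(2bg)$. This gives (iv).
\end{proof}

In all our games, Merlin$_1$ answers a group with an assignment to its variables.
His \emph{vote} on a variable $u$ of the group is the value he gives $u$ if his
assignment to the block containing $u$ is legal, and $0$ otherwise. Since each block
belongs to one group, a strategy for Merlin$_1$ defines a labeling, with illegal
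assignments read as $\bot$.

Choosing a uniformly random active pair is the same as choosing a uniformly random
covered variable $u$, and then one of its $d$ groups. If the system is $\eta$-far,
then at least an $\eta/2$ fraction of covered variables are disputed. Let $z_u$ be
the average of the $d$ votes on $u$. A disputed variable has $|z_u|\le1-1/d$, so
\begin{equation}\label{votes}
\E_u\left[z_u^2\right]\le1-2\theta.
\end{equation}

Let $\Gamma$ be the following game, which is not free. Arthur picks a random active
pair, sends the group to Merlin$_1$ and the shared variable $u$ to Merlin$_2$, and
accepts if Merlin$_2$ returns a value $\pm1$ equal to Merlin$_1$'s vote on $u$. This
is a projection game. For a disputed $u$, at least one of the $d$ choices of group
leads to rejection. So if the system is $\eta$-far, then
\begin{equation}\label{gamma}
\omega(\Gamma)\le1-2\theta.
\end{equation}

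\subsection{The High-Error Case}\label{highsec}

We begin with perfect completeness.

\begin{lemma}\label{onesided}
If $q\le\theta^2$ and $Mq/\theta\ge16\ell^2$, then there is a protocol with
completeness $1$, soundness $1-q$, and communication $O(\sqrt{Mq}+\log M)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{layout} with $p:=q/\theta$ and $g:=1$. Arthur sends a random group
to Merlin$_1$ and a random class to Merlin$_2$, and each returns an assignment.
Arthur rejects only if the pair is active and Merlin$_1$'s vote on the shared
variable differs from Merlin$_2$'s value. Completeness is clear. Conditioned on the
pair being active, the Merlins are playing $\Gamma$. So by (\ref{gamma}), an
$\eta$-far system is rejected with probability at least $2\theta p'\ge q$.
\end{proof}

Giving up perfect completeness lets us divide the communication by $\mu$ while
dividing the gap by only $\mu$, rather than by $\mu^2$. Set
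$J:=\lceil2/\sqrt\theta\rceil$ and $\lambda:=\theta/(16J^2)$.

\begin{lemma}\label{twosided}
Let $0<p\le\min\{\theta,s,1-s\}$, and let $\mu\ge1$ be an integer with
$\sqrt{Mp}/\mu\ge4\ell$. Then there is a protocol with completeness
$s+\lambda p/\mu$, soundness $s$, and communication $O(\sqrt{Mp}/\mu+\log M)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{layout} with $g:=\mu^2$. Split each class into $\lceil\beta\rceil$
\emph{bundles} of $g$ variables, and number the variables in each bundle from $1$ to
$g$.

Merlin$_1$ receives a random group. Merlin$_2$ receives a random class, together with
$4$-wise independent uniform signs $\sigma_1,\ldots,\sigma_g$, specified by a seed of
$O(\log M)$ bits. For each bundle in his class he returns a number $f$, which must be
a multiple of $1/J$ in $[-J,J]$. The communication is $O(\beta+\log M)$.

Suppose the pair is active. Let the shared variable be number $i$ in its bundle, let
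$x$ be Merlin$_1$'s vote on it, and let $f$ be Merlin$_2$'s answer for that bundle.
Then Arthur accepts with probability
\begin{equation}
\frac12+\frac1{4J^2}\left(\sigma_ixf-\frac{f^2}{2\mu}\right)\in[0,1].
\end{equation}
Call the expression in parentheses the \emph{score}. Fix the signs and a bundle
$u_1,\ldots,u_g$, and put $S:=\frac1\mu\sum_i\sigma_iz_{u_i}$. The score, averaged
over $i$ and over the $d$ groups containing $u_i$, is
\begin{equation}
\frac{fS}{\mu}-\frac{f^2}{2\mu}=\frac{S^2-(f-S)^2}{2\mu}.
\end{equation}
The votes do not depend on the signs, so $\E_\sigma[S^2]=\frac1g\sum_iz_{u_i}^2$.
Hence the mean score over active pairs and signs is
\begin{equation}\label{score}
\frac1{2\mu}\left(\E_u\left[z_u^2\right]-\E\left[(f-S)^2\right]\right).
\end{equation}

If the system is $\eta$-far, then (\ref{score}) is at most $(1-2\theta)/(2\mu)$ by
(\ref{votes}). If it is consistent, let Merlin$_1$ follow an undisputed labeling, so
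that every $z_u$ is $\pm1$. Let Merlin$_2$ return the allowed number nearest to $S$.
Then $(f-S)^2\le(1+S^4)/J^2$, and $\E[S^4]\le3$ by $4$-wise independence. So
(\ref{score}) is at least $(1-\theta)/(2\mu)$.

Thus, on active pairs, the acceptance probability is at most
$v:=\frac12+\frac{1-2\theta}{8J^2\mu}$ in the far case, and at least $v+2\lambda/\mu$
in the consistent case. On inactive pairs, let Arthur accept with probability
$(s-p'v)/(1-p')$. This lies in $[0,1]$ because $p'\le\min\{s,1-s\}$. Overall, the
soundness is $s$, and the completeness is at least
$s+2\lambda p'/\mu\ge s+\lambda p/\mu$.
\end{proof}

\subsection{The Low-Error Case}\label{lowsec}

Repeating a constant-gap protocol $m$ times would cost $m\sqrt M$ bits. Instead we
take $m$ copies of a protocol with gap about $1/m$, and check all $m^2$ pairs of
questions against each other.

\begin{lemma}\label{low}
There is a constant $\zeta>0$ such that, whenever $M\zeta/m\ge16\ell^2$, there is a
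protocol with completeness $1$, soundness $3e^{-\Omega(m)}$ (for $m$ larger than a
constant), and communication $O(\sqrt{Mm}+m\log M)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the constant of Theorem \ref{pr} for $\theta$. Choose a rational
$0<\zeta\le\min\{\theta,1/16\}$ with $(1-8\zeta)^{-1}\le e^{\xi/2}$. Apply Lemma
\ref{layout} with $p:=\zeta/m$ and $g:=1$. Arthur sends independent random groups
$x_1,\ldots,x_m$ to Merlin$_1$, and independent random classes $y_1,\ldots,y_m$ to
Merlin$_2$. He performs the check of Lemma \ref{onesided} on every active pair
$(x_i,y_j)$. The completeness and the communication are immediate.

For soundness, put $\nu:=p'm\in[\zeta/2,\zeta]$ and $t:=\nu m=p'm^2$. Call the
questions \emph{good} if the active pairs, viewed as a bipartite graph on
$[m]\times[m]$, contain a matching of size at least $(1-7\zeta)t$.

\emph{The questions are usually good.} Let $\Phi$ be the fraction of classes that are
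active with some $x_i$. By part (iv) of Lemma \ref{layout},
$\E[\Phi]=1-(1-p')^m\ge(1-\zeta)\nu$, and changing one $x_i$ changes $\Phi$ by at most
$4p'$. By McDiarmid's inequality, $\Phi\ge(1-2\zeta)\nu$ except with probability
$e^{-\zeta^2m/8}$. Fix such $x_i$'s. Reveal the $y_j$'s in order, and match each to an
unmatched active partner whenever there is one. While fewer than $t$ of the $x_i$'s are
matched, the matched ones are active with at most a $4p't\le4\zeta\nu$ fraction of
classes. So the next $y_j$ is matched with probability at least $(1-6\zeta)\nu$. The
size of the matching therefore stochastically dominates the minimum of $t$ and a
binomial variable with mean $(1-6\zeta)t$. By the Chernoff bound, it is at least
$(1-7\zeta)t$ except with probability $e^{-\zeta^2t/2}$.

\emph{Good questions look planted.} Let $r:=\lfloor\zeta t\rfloor$, and define a
distribution $\mathcal P$ on questions as follows. Choose a uniformly random sequence
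of $r$ cells of $[m]\times[m]$, no two in a row or column. Put independent random
active pairs in those cells, and choose the other questions uniformly.

Under $\mathcal P$, the Merlins win with probability at most $e^{-\xi r}$. Indeed, two
players of the $r$-fold repetition of $\Gamma$ can choose the cells and the other
questions using shared randomness, and insert their own questions in the cells (the
second player replaces each variable by its class). Whenever the Merlins would win,
these players win all $r$ copies of $\Gamma$. Now apply (\ref{gamma}) and Theorem
\ref{pr}.

There are at most $m^{2r}$ sequences of cells. For good questions, at least
$((1-8\zeta)t)^r$ of those sequences consist of active pairs only. So on good
questions, the density of $\mathcal P$ with respect to the uniform distribution is at
least
\begin{equation}
\frac{((1-8\zeta)t)^r}{m^{2r}(p')^r}=(1-8\zeta)^r\ge e^{-\xi r/2}.
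\end{equation}
The value of the game is thus at most
$e^{-\zeta^2m/8}+e^{-\zeta^2t/2}+e^{-\xi r/2}\le3e^{-\Omega(m)}$.
\end{proof}

\subsection{Complexity Consequences}\label{ccsec}

The last three lemmas cover all gaps between them.

\begin{theorem}\label{general}
There is a constant $C_0$ such that the following holds. Let $1/2\le c\le1$ and
$0<s<c$, and suppose $D:=D(c\|s)$ satisfies $C_0\ell^2/M\le D\le M/(C_0\ell^2)$. Then
there is a protocol with completeness $c$, soundness $s$, and communication
$O(\sqrt{MD}+(1+D)\log M)$.
\end{theorem}

\begin{proof}
Let $q:=1-s$ and $\Delta:=c-s$.

Suppose first that $\Delta\ge\lambda\theta q$. We claim that $D=\Theta(\ln1/s)$.
Certainly $D\le D(1\|s)=\ln1/s$. If $s\le1/4$, then
$D\ge D(\frac12\|s)=\frac12\ln\frac1{4s(1-s)}=\Omega(\ln1/s)$. If $s>1/4$, then
$\ln1/s\le4q$, while $D=\Omega(q)$ by (\ref{dbounds}). So we can afford perfect
completeness. If $q\le\theta^2$, then $q=\Theta(D)$, and we use Lemma \ref{onesided}.
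Otherwise $D=\Omega(1)$, and we use Lemma \ref{low} with $m=\Theta(D)$.

Now suppose that $\Delta<\lambda\theta q$. Then $s>1/4$, so $D=\Theta(\Delta^2/q)$ by
(\ref{dbounds}). Use Lemma \ref{twosided} with $p:=\theta q$ and
$\mu:=\lfloor\lambda p/\Delta\rfloor\ge1$. The gap is $\lambda p/\mu\ge\Delta$, and
$p/\mu^2=\Theta(\Delta^2/q)=\Theta(D)$.

In each case, the lemma's condition involving $\ell$ holds if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{pcp} with $h\ge\max\{3,8/\gamma\}$, so that $M=\Theta(n)$ and
$\ell^2=O(n^{\gamma/2})$. Then apply Theorem \ref{general}. For
$n^{-1+\gamma}\le D\le n^{1-\gamma}$ and large $n$, its hypothesis holds, and
$(1+D)\log M=O(\sqrt{nD})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decode}]
After Gaussian elimination, the condition $Ae=\sigma$ is an AND of at most $n$ affine
functions. Comparing the weight of $e$ with $w$ takes $O(n)$ gates, using a tree of
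adders. So syndrome decoding reduces to a circuit of multiplicative size $O(n)$.
Theorem \ref{xor} turns this into a free game of size $N=2^{O(\sqrt n)}$, whose table
we can write down in $2^{O(\sqrt n)}$ time. An estimate to within $\pm1/100$ separates
$1$ from $39/40$, and $N^{o(\log N)}=2^{o(n)}$. Likewise, a constant-gap protocol with
$o(\sqrt n)$ communication would give a $2^{o(n)}$ algorithm by Theorem \ref{alg}.
\end{proof}

Theorem \ref{general} can also be fed an ordinary PCP. The \emph{Satisfiability
Hypothesis}, in the form proposed in \cite{sh} as a replacement for the ETH, says that
for no $\tau>0$ can \SAT\ instances of size $n$ be solved in $2^{O(n^{1-\tau})}$ time.

\begin{corollary}\label{shcor}
There are $M=n\polylog n$ and a constant $C_1$ such that, whenever $c\ge1/2$ and
$C_1/M\le D\le M/C_1$, \SAT\ has a protocol with completeness $c$, soundness $s$, and
communication $O(\sqrt{MD}+(1+D)\log n)$. Hence, under the Satisfiability Hypothesis,
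for every sufficiently small $\gamma>0$ and every $\tau>0$, $\FG_\varepsilon$ with
$\varepsilon=N^{-\gamma}$ cannot be solved in $2^{N^{2\gamma-\tau}}$ time.
\end{corollary}

The exponent $2\gamma$ is optimal by Theorem \ref{alg}.

\medskip
\begin{proof}
Dinur's PCP theorem \cite{dinur} produces a 3CNF formula of size $n\polylog n$, with
$O(1)$ occurrences per variable. It is satisfiable if $\varphi$ is, and otherwise every
assignment violates a constant fraction of its clauses. Take its $M$ literal
occurrences as the variables of a block system. Partition them once by clause, where
the satisfying assignments are legal, and once by variable, where the constant
assignments are legal. The second partition defines an assignment, and every clause it
violates contains a disputed occurrence. So Theorem \ref{general} applies with
$\ell=O(1)$.

For the second part, take $s=1/2$ and $c=1/2+3\varepsilon_0$, with
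$\varepsilon_0=\Theta(M^{-1/2})$. The game has size $M^{O(1)}$. If $\gamma$ is small,
we can duplicate questions until the size $N$ lies between $\varepsilon_0^{-1/\gamma}$
and twice that. An estimate to within $N^{-\gamma}\le\varepsilon_0$ then decides
$\varphi$, and $N^{2\gamma-\tau}=O(M^{1-\tau/(2\gamma)})$.
\end{proof}

\section{Limitations of Multiple Merlins}

In this section $G$ has $k$ players. We may assume that $|Y_i||B_i|\ge2$ for each $i$,
so that $k\le\log N$. Entropy $H$ and mutual information $I$ are measured in nats.

\subsection{The Rounding Lemma}

Consider a random array of pairs $(y_i^j,b_i^j)\in Y_i\times B_i$, with a row for each
player $i\in[k]$ and a column for each $j\in[\kappa]$. Call it \emph{symmetric} if the
$y_i^j$'s are independent and uniform, and the distribution is unchanged by permuting
the pairs within any one row. Write $(y^j,b^j)$ for column $j$, and $W_\tau$ for the
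first $\tau$ columns. The \emph{value} of the array is $\E[V(y^\kappa,b^\kappa)]$.

\begin{lemma}\label{round}
If a symmetric array has value $v>\omega(G)$, then for every integer $1\le t<\kappa$,
\[
D(v\|\omega(G))\le\frac{\ln|B|}t+\max_{\tau<t}I(y^\kappa;W_\tau).
\]
\end{lemma}

\begin{proof}
Abbreviate $(y,b):=(y^\kappa,b^\kappa)$, and let
$\Psi(\tau):=\sum_iH(b_i\mid y_i,W_\tau)$. Since $0\le\Psi\le\ln|B|$, some $0\le\tau<t$
has $\Psi(\tau)-\Psi(\tau+1)\le(\ln|B|)/t$. Fix that $\tau$.

For each $i$, swap columns $\tau+1$ and $\kappa$ in every row except row $i$. This
preserves the distribution and leaves $W_\tau$ alone. So
\begin{equation}
H(b_i\mid y,b_{<i},W_\tau)
=H(b_i\mid y_i,y^{\tau+1}_{\ne i},b^{\tau+1}_{<i},W_\tau)
\ge H(b_i\mid y_i,W_{\tau+1}).
\end{equation}
Summing over $i$ gives $H(b\mid y,W_\tau)\ge\Psi(\tau+1)$.

Let $P$ be the distribution of $(W_\tau,y,b)$. Define another distribution $P'$ as
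follows. Draw $W_\tau$ as before, draw $y$ uniformly and independently, and then draw
each $b_i$ independently from $P(b_i\mid y_i,W_\tau)$ (arbitrarily, if the condition
has probability zero). For each value of $W_\tau$ this is a legal randomized strategy,
so $v':=\E_{P'}[V]\le\omega(G)$. The relative entropy of $P$ with respect to $P'$ is
\begin{equation}
I(y;W_\tau)+\Psi(\tau)-H(b\mid y,W_\tau)\le I(y;W_\tau)+\frac{\ln|B|}t.
\end{equation}
By data processing, applied to Arthur's decision, it is at least
$D(v\|v')\ge D(v\|\omega(G))$.
\end{proof}

\subsection{The Approximation Algorithm}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $\kappa:=t+1$, with $t$ to be chosen. Consider the linear program whose variables
are conditional probabilities $P(b^1,\ldots,b^\kappa\mid y^1,\ldots,y^\kappa)$. Besides
nonnegativity and normalization, we impose two kinds of constraints. First, $P$ is
invariant under swapping any two question--answer pairs of one player. Second, the
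marginal distribution of $b^1,\ldots,b^{\kappa-1}$ does not depend on $y^\kappa$.
Drawing the questions uniformly then gives a symmetric array, and we maximize its value
$v$. The program has size $N^{O(\kappa)}$.

Applying an optimal strategy to every entry gives a feasible solution, so
$v\ge\omega(G)$. In any feasible solution, $y^\kappa$ is independent of
$W_{\kappa-1}$. So by Lemma \ref{round}, either $v=\omega(G)$ or
$D(v\|\omega(G))\le(\ln|B|)/t$. If $t>(\ln|B|)/D(c\|s)$, it follows that
$\omega(G)\le s$ forces $v<c$. If $t\ge\varepsilon^{-2}\ln|B|$, it follows that
$v-\omega(G)\le\varepsilon$.
\end{proof}

\subsection{Subsampling}

\begin{proof}[Proof of Theorem \ref{sub}, upper bound]
Restricting an optimal strategy for $G$ shows that $\E[\omega(G_\kappa)]\ge\omega(G)$.
For the other direction, draw the questions of $G_\kappa$, answer them by an optimal
strategy for $G_\kappa$, and then permute each row independently at random. The result
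is a symmetric array of value $v=\E[\omega(G_\kappa)]$.

Given $y^1,\ldots,y^\tau$, the tuples $y^{\tau+1},\ldots,y^\kappa$ are independent and
uniform. By this and by symmetry,
\begin{equation}
(\kappa-\tau)\,I(y^\kappa;W_\tau)
=\sum_{j>\tau}I(y^j;b^1,\ldots,b^\tau\mid y^1,\ldots,y^\tau)
\le H(b^1,\ldots,b^\tau)\le\tau\ln|B|.
\end{equation}
Take $t:=\lceil\varepsilon^{-2}\ln|B|\rceil$ and $\kappa\ge\kappa_0:=t^2+t$. If
$v>\omega(G)$, then Lemma \ref{round} gives
$2(v-\omega(G))^2\le2(\ln|B|)/t\le2\varepsilon^2$.
\end{proof}

The lower bound has the same source as our protocols. With answers of $m$ bits, the
Merlins can commit to $m^2$ bits, and they can use those bits to record the sample.

\medskip
\begin{proof}[Proof of Theorem \ref{sub}, lower bound]
Let $m$ be a multiple of $8$. Merlin$_1$ receives $(i,j)\in[m]^2$, and returns a set
$u\subseteq[m]$ of size at most $m/8$. Merlin$_2$ receives $y\in\{0,1\}^m$, and returns
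$b\in\{0,1\}^m$. Arthur accepts if $j\in u$ and $b_i=\sum_{a\in u}y_a\bmod2$. Note that
$\log|B|\le2m$.

Fix Merlin$_2$'s strategy, and let $f_i(y):=(-1)^{b_i(y)}$. An answer $u\ni j$ to the
question $(i,j)$ is accepted with probability $(1+\widehat f_i(u))/2$, where
$\widehat f_i$ is the Fourier transform. By Parseval's identity, at most four allowed
sets $u$ have $\widehat f_i(u)\ge1/2$, and together they cover at most half of the
$j$'s. Hence $\omega(G)\le\frac12+\frac12\cdot\frac34=0.875$.

Now sample $\kappa\le m^2/100$ questions for Merlin$_1$. Let $u_i$ be the set of $j$ for
which $(i,j)$ was sampled, or the empty set if there are more than $m/8$ of them. Let
Merlin$_1$ answer $u_i$, and let Merlin$_2$ answer the parities of $y$ on
$u_1,\ldots,u_m$. A sampled question can lose only if at least $m/8$ other samples fall
in its row. The expected number that do so is at most $m/100$. So by Markov's inequality,
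$\E[\omega(G_\kappa)]\ge0.92>\omega(G)+0.04$.
\end{proof}

The same calculation applies if the sampling is without replacement, or if only
Merlin$_1$'s questions are sampled, as in \cite{aim}.

\section{Conclusions and Open Problems}

Over a wide range of parameters, the logarithmic factors in two-Merlin protocols for
\SAT\ turn out to be unnecessary, and the cost of a gap is its relative entropy. We close
with four questions that our methods leave open.

\begin{enumerate}
\item[(1)] Does \SAT\ have a constant-gap $\AM(2)$ protocol with $o(\sqrt n)$
communication? The ETH used to forbid this. Can the ideas behind its refutation be turned
into a protocol?

\item[(2)] Can Theorem \ref{main} be extended to circuits with free XOR gates? We handle
those only for one constant gap, because Lemma \ref{lines} needs sparse constraints.

\item[(3)] Can the restrictions $n^{-1+\gamma}\le D\le n^{1-\gamma}$ and $c\ge1/2$ be
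removed, if we allow additive logarithmic terms in the communication? Near the ends of
the range, Corollary \ref{shcor} still loses polylogarithmic factors.

\item[(4)] Can the $\varepsilon^{-4}$ in Theorem \ref{sub} be improved to
$\varepsilon^{-2}$?
\end{enumerate}

\end{document}
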